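\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PT}{\mathrm{PT}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}

\title{Parke--Taylor bases and compatible cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cachazo--Gomez algorithm evaluates a sum over the solutions of the scattering
equations on $M_{0,n}$ in terms of biadjoint scalar amplitudes. It requires, for a given
$2$-regular graph, a basis of Parke--Taylor factors whose cycles are all compatible with
that graph. Cachazo, Yeats and Yusim showed that there are at least $(n-2)!/4$ compatible
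cycles, but it was not known whether these contain a basis. We prove that they always do,
by an explicit construction. We also raise the lower bound to $(n-2)!/2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a set $N$ of $n\ge3$ labels. All graphs below may have multiple edges but have no
loops, and $G+G'$ denotes the union of two graphs, with edge multiplicities added. A
$2$-regular graph on $N$ is a disjoint union of cycles of length at least $2$. If it is
connected, we call it a \emph{Hamiltonian cycle}. A Hamiltonian cycle $C$ is
\emph{compatible} with a $2$-regular graph $G$ on $N$ if $G+C=R+B$ for some Hamiltonian
cycles $R$ and $B$.

Write $M_{0,N}$ for the space of tuples $(z_i)_{i\in N}$ of distinct points of $\P^1$,
modulo $\mathrm{PGL}_2(\mathbb C)$. Write $\K_N$ for the vector space of symmetric
complex matrices $s=(s_{ij})_{i,j\in N}$ with zero diagonal and zero row sums. To
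$s\in\K_N$ and to a $2$-regular graph $G$ with oriented edges, one attaches a
\emph{potential} and a \emph{Parke--Taylor factor}:
\[
L_s=\sum_{\{i,j\}\subseteq N}s_{ij}\log(z_i-z_j),
\qquad\qquad
\PT(G)=\prod_{(i,j)\in E(G)}\frac1{z_i-z_j}.
\]
The \emph{scattering equations} are the equations $dL_s=0$ on $M_{0,N}$. For generic $s$
they have $(n-3)!$ solutions. We call a set $\B$ of $(n-3)!$ Hamiltonian cycles a
\emph{basis} if the square matrix
\begin{equation}\label{eq:Matrix}
\bigl(\PT(C)(p)\bigr)_{p,C},\qquad dL_s(p)=0,\quad C\in\B,
\end{equation}
is invertible for all $s$ in some nonempty Zariski open subset of $\K_N$. Changing the
representative of $p$ rescales a row, and changing orientations affects only the signs of
columns, so neither choice matters. Our main result is the following.

\begin{thm}\label{thm:main}
Every $2$-regular graph $G$ on $N$ has a basis of compatible cycles. More precisely, let
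$a,v\in N$ be distinct vertices that are not joined by a double edge of $G$. Then there is
a basis, all of whose members are compatible with $G$ and contain the edge $av$.
\end{thm}

The condition on $a$ and $v$ cannot be dropped, since a sum of two Hamiltonian cycles has
no triple edge. Figure \ref{fig:Example} shows an example.

\begin{figure}
\centering
\begin{tikzpicture}[xscale=1.15,yscale=1.1,every node/.style={font=\small}]
  \node (r) at (0,3) {$13\ [4]$};
  \node (a) at (-4,2) {$132\ [4]$};
  \node (b) at (0,2) {$135\ [6]$};
  \node (c) at (4,2) {$136\ [5]$};
  \node (a1) at (-5,1) {$1325\ [6]$};
  \node (a2) at (-3,1) {$1326\ [5]$};
  \node (b1) at (-1,1) {$1352\ [6]$};
  \node (b2) at (1,1) {$1354\ [6]$};
  \node (c1) at (3,1) {$1362\ [5]$};
  \node (c2) at (5,1) {$1364\ [5]$};
  \node (A1) at (-5,0) {$(132546)$};
  \node (A2) at (-3,0) {$(132645)$};
  \node (B1) at (-1,0) {$(135246)$};
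  \node (B2) at (1,0) {$(135426)$};
  \node (C1) at (3,0) {$(136245)$};
  \node (C2) at (5,0) {$(136425)$};
  \foreach \x/\y in {r/a,r/b,r/c,a/a1,a/a2,b/b1,b/b2,c/c1,c/c2,
                     a1/A1,a2/A2,b1/B1,b2/B2,c1/C1,c2/C2}
     \draw (\x)--(\y);
\end{tikzpicture}
\caption{The construction for the graph $G$ with double edges $12$, $34$, $56$, starting
from $(a,v)=(1,3)$. Each path is extended by every unused vertex except the one in
brackets. The bottom row is a basis of compatible cycles.}
\label{fig:Example}
\end{figure}

\subsection*{Motivation}
Cachazo, He and Yuan write tree-level scattering amplitudes as sums over the solutions of
the scattering equations \cite{CHYa,CHYb}. The basic sums of this kind are
\begin{equation}\label{eq:Pairing}
\langle G,G'\rangle=\sum_{dL_s(p)=0}\frac{\PT(G)(p)\,\PT(G')(p)}{\det\operatorname{Hess}L_s(p)},
\end{equation}
computed in the coordinates of Section \ref{sec:Basic}. Up to sign, \eqref{eq:Pairing}
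depends only on the $4$-regular graph $G+G'$, and by Petersen's theorem every $4$-regular
graph arises in this way. When $G$ and $G'$ are Hamiltonian cycles, \eqref{eq:Pairing} is
a \emph{biadjoint amplitude}. Such an amplitude is an explicit sum over the trivalent
trees that are planar for both cyclic orders \cite{CHYb}.

Cachazo and Gomez \cite{CG} introduced compatible cycles in order to reduce the general
case to this one. If $C$ is compatible with $G$, then $\langle G,C\rangle$ is a biadjoint
amplitude up to sign, and these numbers determine the values of $\PT(G)$ at all solutions
once $C$ runs over a basis. Their algorithm therefore depends on the existence of a basis
of compatible cycles. Cachazo, Yeats and Yusim \cite{CYY} took up this problem and proved
that every $G$ has at least $(n-2)!/4$ compatible cycles. For $n\ge6$ this is at least the
size of a basis, but a count does not give linear independence, and to my knowledge the
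existence question has remained open. (There are other ways to evaluate
\eqref{eq:Pairing}, such as \cite{CFGH}, which do not pass through compatible cycles.)
Theorem \ref{thm:main} settles the question and has two immediate consequences.

\begin{cor}\label{cor:Formula}
Let $G_1,G_2$ be $2$-regular graphs on $N$, and let $\B_1,\B_2$ be bases compatible with
$G_1,G_2$ respectively, as provided by Theorem \ref{thm:main}. For generic $s$, the matrix
$A=(\langle C_2,C_1\rangle)_{C_2\in\B_2,\,C_1\in\B_1}$ is invertible, and the formula of
Cachazo and Gomez holds:
\[
\langle G_1,G_2\rangle=\sum_{C_1\in\B_1}\sum_{C_2\in\B_2}
\langle G_1,C_1\rangle\,(A^{-1})_{C_1,C_2}\,\langle C_2,G_2\rangle .
\]
Every pairing on the right, including each entry of $A$, is a biadjoint amplitude up to
sign.
\end{cor}

\begin{cor}\label{cor:Count}
A $2$-regular graph on $N$ with $\delta$ double edges has at least
\[
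\frac1n\left(\binom n2-\delta\right)(n-3)!\ \ge\ \frac{(n-2)!}{2}
\]
compatible cycles.
\end{cor}

\begin{rem}
The standard bases \cite{BCJ,CHYa} consist of all Hamiltonian cycles through a fixed path
$x,y,w$. They do not suffice for Theorem \ref{thm:main}. Indeed, let $G$ be a doubled
perfect matching with $n\ge6$. If $x$ is not matched to $w$, then some cycle through the
path joins $x$ to its partner. If $x$ is matched to $w$, then some matched pair lies off
the path, and some cycle through the path joins that pair. In both cases the cycle is not
compatible with $G$.
\end{rem}

\subsection*{Idea of proof}
We grow a path from the edge $av$ one vertex at a time, and at each step we forbid one
unused vertex, which may depend on the path so far. Any such rule produces $(n-3)!$
Hamiltonian cycles. We show that these always form a basis. The inductive step is Lemma
\ref{lem:Key}: we degenerate $s$ so that the solutions approach $n-3$ different boundary
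divisors of $\overline M_{0,N}$, and \eqref{eq:Matrix} becomes block diagonal in the
limit. This is a variant of the soft limit used in \cite{CHYa} to count solutions. The
difference is that the point $z_v$ collides with another point in every solution, which
lets us use a different smaller basis in each block.

We then show that one forbidden vertex per step is enough to force compatibility. For
this we color edges red and blue and avoid closing a monochromatic cycle. Splitting the
cycles of $G$ into alternating matchings and avoiding short cycles greedily is the method
of \cite{CYY}. Here we build both colors along a single path, and we color each component
of $G$ only when the path first reaches it, which also takes care of odd cycles.

\subsection*{An open problem}
Theorem \ref{thm:main} concerns generic $s$, as the algorithm requires. We do not
determine the locus where our bases degenerate. Suppose that the scattering equations for
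$s$ have $(n-3)!$ nondegenerate solutions. Do the Parke--Taylor factors of \emph{all}
cycles compatible with $G$ span the space of functions on these solutions?

\section{Basic Lemmas}\label{sec:Basic}

We first fix coordinates. Given distinct $a,b,c\in N$, set $z_a=\infty$, $z_b=0$ and
$z_c=1$. The other $z_i$ are then coordinates on $M_{0,N}$, which becomes the complement
of an affine hyperplane arrangement. In these coordinates one omits from $L_s$ and from
$\PT(G)$ all terms and factors that involve $z_a$. The entries $s_{ai}$ are determined by
the row sums, so we may identify
\begin{equation}\label{eq:Kinematics}
\K_N=\Bigl\{(s_{ik})_{\{i,k\}\subseteq N\setminus\{a\}}\ :\ \sum_{\{i,k\}}s_{ik}=0\Bigr\}.
\end{equation}
For $n=3$ we have $\K_N=0$, the space $M_{0,N}$ is a point, and the triangle is a basis.

The following count is the only outside result needed for Theorem \ref{thm:main}. It is
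the theorem of Orlik and Terao on critical points of arrangements, applied with
$|\chi(M_{0,N})|=(n-3)!$.

\begin{lem}[\cite{OT}; see also \cite{CHYa,ST}]\label{lem:Count}
There is a nonempty Zariski open subset $U_N\subseteq\K_N$ such that, for $s\in U_N$, the
potential $L_s$ has exactly $(n-3)!$ critical points on $M_{0,N}$, all nondegenerate.
\end{lem}

As a result, a basis can be recognized at a single value of $s$.

\begin{lem}\label{lem:OnePoint}
Let $\B$ be a set of $r=(n-3)!$ Hamiltonian cycles. Suppose that for some $s^0\in\K_N$
there are distinct nondegenerate critical points $p_1,\ldots,p_r$ of $L_{s^0}$ such that
$(\PT(C)(p_k))_{k,C}$ is invertible. Then $\B$ is a basis.
\end{lem}

\begin{proof}
Let $Z$ be the set of $s\in U_N$ for which \eqref{eq:Matrix} is singular. It is the
projection of the set of tuples consisting of a point $s\in U_N$ and $r$ distinct critical
points of $L_s$ at which the determinant vanishes. So $Z$ is constructible.

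By the implicit function theorem, the $p_k$ extend to distinct critical points of $L_s$
for all $s$ in a Euclidean neighborhood $W$ of $s^0$. After shrinking $W$, the determinant
at these points stays nonzero. For $s\in W\cap U_N$ they are all the critical points, so
$Z$ is disjoint from $W$. A Zariski dense constructible set is dense in the Euclidean
topology. Hence $Z$ is not Zariski dense.
\end{proof}

The next lemma will supply the last two edges of a compatible cycle. A double edge counts
as a cycle.

\begin{lem}\label{lem:Close}
Let $\Gamma$ be a graph on $N$ whose edges are colored red and blue, with no monochromatic
cycle. Let $x,y,w\in N$ be distinct. Suppose that $w$ meets one edge of each color, that
each of $x,y$ meets two edges of one color and one of the other, and that every other
vertex meets two edges of each color. Then $\Gamma+xw+yw$ is a sum of two Hamiltonian
cycles.
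\end{lem}

\begin{proof}
The number of vertices of odd red degree is even, and $w$ is one of them. So exactly one
of $x,y$ has red degree $1$, say $x$. Then $y$ has blue degree $1$. The red edges form a
forest on $N$ with no isolated vertex and with exactly two leaves, $x$ and $w$. Such a
forest is a path from $x$ to $w$ through all of $N$, and the edge $xw$ closes it to a
Hamiltonian cycle. In the same way, $yw$ closes the blue edges to a Hamiltonian cycle.
\end{proof}

\section{Key lemma and proof of Theorem \ref{thm:main}}

The key lemma assembles a basis on $N$ from $n-3$ unrelated bases on a smaller set.

\begin{lem}\label{lem:Key}
Let $n\ge4$, let $a,b,v\in N$ be distinct, and put $J=N\setminus\{a,b,v\}$. For each
$j\in J$, let $\B_j$ be a basis on $N\setminus\{v\}$ whose members all contain the edge
$aj$. Let $\widehat\B_j$ be obtained by replacing this edge, in each member, by the path
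$a,v,j$. Then $\B=\bigcup_{j\in J}\widehat\B_j$ is a basis on $N$.
\end{lem}

\begin{proof}
In a member of $\widehat\B_j$, the neighbors of $v$ are $a$ and $j$. The union is
therefore disjoint, and $|\B|=(n-3)\,(n-4)!=(n-3)!$. Choose $c\in J$, and set
$z_a=\infty$, $z_b=0$, $z_c=1$ on both $M_{0,N}$ and $M_{0,N\setminus\{v\}}$. We use the
identification \eqref{eq:Kinematics} for both sets of labels.

Let $\sigma=(\sigma_{ik})$ be a family of complex numbers, indexed by the pairs in
$J\cup\{b\}$, with sum $-1$. For $j\in J$, let $\sigma^j\in\K_{N\setminus\{v\}}$ be
obtained from $\sigma$ by adding $1$ to $\sigma_{jb}$. Each map $\sigma\mapsto\sigma^j$ is
an affine isomorphism onto $\K_{N\setminus\{v\}}$. We can therefore choose $\sigma$ so
that, for every $j\in J$, the potential $L_{\sigma^j}$ has a set $Q_j$ of $(n-4)!$
nondegenerate critical points, and the matrix
\[
A_j=\bigl(\PT(C)(q)\bigr)_{q\in Q_j,\ C\in\B_j}
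\]
is invertible. Define $s(\eps)$ by
\[
s_{ik}=\sigma_{ik}\quad(i,k\in J\cup\{b\}),\qquad
s_{vk}=\eps\quad(k\in J),\qquad
s_{vb}=1-(n-3)\eps .
\]
These entries sum to zero, so $s(\eps)\in\K_N$.

We first find critical points of $L=L_{s(\eps)}$. Fix $j\in J$ and substitute
$z_v=z_j+\eps u$. For $\eps\neq0$, the variable $u$ and the $z_i$ with
$i\in J\setminus\{c\}$ are coordinates on $M_{0,N}$. Up to an additive constant,
\[
L=\sum_{\{i,k\}\subseteq J\cup\{b\}}\sigma_{ik}\log(z_i-z_k)
+\bigl(1-(n-3)\eps\bigr)\log(z_j+\eps u)
+\eps\log u+\eps\sum_{k\in J\setminus\{j\}}\log(z_j-z_k+\eps u).
\]
Consider the equations
\begin{equation}\label{eq:Rescaled}
\frac{\partial L}{\partial z_i}=0\quad(i\in J\setminus\{c\}),\qquad\qquad
\frac1\eps\,\frac{\partial L}{\partial u}=0 .
\end{equation}
Their left sides extend holomorphically to $\eps=0$ on
$M_{0,N\setminus\{v\}}\times\{u\ne0\}$, and at $\eps=0$ the equations become
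\begin{equation}\label{eq:Limit}
\frac{\partial L_{\sigma^j}}{\partial z_i}=0\quad(i\in J\setminus\{c\}),\qquad\qquad
\frac1{z_j}+\frac1u=0 .
\end{equation}
Each $q\in Q_j$ gives a solution of \eqref{eq:Limit}, with $u=-z_j(q)$. This value is
nonzero because $j\ne b$. The first group of equations in \eqref{eq:Limit} does not
involve $u$, so the Jacobian matrix at this solution is block triangular. Its diagonal
blocks are $\operatorname{Hess}L_{\sigma^j}(q)$ and $-1/u^2$, both invertible.

By the implicit function theorem, this solution extends to a solution of
\eqref{eq:Rescaled}, with invertible Jacobian, for all small $\eps$. For small
$\eps\ne0$, the point $z_v$ is close to $z_j$ but different from it, so we obtain a point
$p_{j,q}(\eps)$ of $M_{0,N}$. The Jacobian of \eqref{eq:Rescaled} is the Hessian of $L$
with one row rescaled, so $p_{j,q}(\eps)$ is a nondegenerate critical point. As
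$\eps\to0$, the coordinates other than $z_v$ tend to those of $q$, and $z_v$ tends to
$z_j(q)$. This limit determines both $q$ and $j$. Thus, for small $\eps\ne0$, we have
found $(n-3)!$ distinct nondegenerate critical points.

It remains to evaluate the Parke--Taylor factors. Let $\widehat C\in\widehat\B_k$ come
from $C\in\B_k$. Factors involving $z_a$ are omitted, so with suitable orientations
\[
\PT(\widehat C)=\frac{\PT(C)}{z_v-z_k},
\]
and $\PT(C)$ does not involve $z_v$. At $p_{j,q}(\eps)$, the difference $z_v-z_k$ equals
$\eps u$ if $k=j$, and it tends to $z_j(q)-z_k(q)\ne0$ otherwise. Hence
\[
\lim_{\eps\to0}\ \eps\cdot\PT(\widehat C)\bigl(p_{j,q}(\eps)\bigr)=
\begin{cases}
-\PT(C)(q)/z_j(q)&\text{if }k=j,\\
0&\text{if }k\ne j.
\end{cases}
\]
So $\eps$ times the evaluation matrix of $\B$ converges to a block diagonal matrix. Its
blocks are the matrices $A_j$, with rows multiplied by nonzero scalars. The evaluation
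matrix is therefore invertible for small $\eps\ne0$, and Lemma \ref{lem:OnePoint} shows
that $\B$ is a basis.
\end{proof}

We now iterate Lemma \ref{lem:Key}. A \emph{rule} $f$ on $N$ starting at $(a,v)$ is a
choice of the following recursive data. The sequence $(a,v)$ is \emph{allowed}. To each
allowed sequence $P$ of length at most $n-2$, the rule assigns a vertex
$f(P)\in N\setminus P$. The sequences $(P,w)$ with $w\in N\setminus P$ and $w\ne f(P)$ are
then allowed. An allowed sequence of length $n-1$ gives a Hamiltonian cycle, by appending
the missing vertex and returning to $a$. Let $\B(f)$ be the set of these cycles.

\begin{cor}\label{cor:Rule}
For every rule $f$, the set $\B(f)$ is a basis.
\end{cor}

\begin{proof}
We use induction on $n$. For $n=3$, the set $\B(f)$ consists of the triangle. Let $n\ge4$
and put $b=f(a,v)$. For $j\in N\setminus\{a,b,v\}$, the formula
$f_j(a,j,\ldots)=f(a,v,j,\ldots)$ defines a rule on $N\setminus\{v\}$ starting at $(a,j)$.
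By induction $\B(f_j)$ is a basis, and its members contain the edge $aj$. Applying Lemma
\ref{lem:Key} to these bases gives exactly $\B(f)$.
\end{proof}

The rules that always forbid the same vertex give the standard bases.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each vertex lies on at most one double edge of $G$, and $n\ge3$, so a pair $a,v$ as in the
statement exists. By Corollary \ref{cor:Rule}, it suffices to construct a rule $f$
starting at $(a,v)$ such that every member of $\B(f)$ is compatible with $G$.

For a sequence $P=(v_0,\ldots,v_i)$ of distinct vertices with $i\ge1$, let $\Gamma_P$ be
the sum of the path $v_0,\ldots,v_i$ and all components of $G$ that meet $P$. Call a
red--blue coloring of the edges of $\Gamma_P$ \emph{good} if the following hold.
\begin{enumerate}[label=(\roman*)]
\item There is no monochromatic cycle.
\item Each of $v_1,\ldots,v_{i-1}$ meets two edges of each color.
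\item Each of $v_0,v_i$ meets two edges of one color and one of the other.
\item Every other vertex of $\Gamma_P$ meets one edge of each color.
\end{enumerate}
We construct $f$ together with a good coloring of $\Gamma_P$ for every allowed $P$.

We will use the following operation. To \emph{open} a component $K$ of $G$ at a vertex $w$
with blue, walk once around $K$ from $w$ and color the edges blue, red, blue, and so on.
Both colors occur, so $K$ is not monochromatic, and the red edges form a matching. Every
vertex of $K$ other than $w$ meets one edge of each color. The same is true of $w$ if $K$
has even length, while $w$ meets two blue edges if $K$ has odd length. In either case,
attaching one more red edge at $w$ leaves $w$ with two edges of one color and one of the
other. Opening with red is defined symmetrically.

\emph{The first step.} Open the component of $a$ at $a$ with blue. If $av$ is an edge of
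$G$, begin the walk along that edge. If $v$ lies in a different component, open that
component at $v$ with blue. The red edges now form a matching. It contains no edge joining
$a$ and $v$, because $av$ is not a double edge of $G$. So coloring the new edge $av$ red
creates no cycle, and we obtain a good coloring of $\Gamma_{(a,v)}$.

\emph{The later steps.} Suppose that $P=(v_0,\ldots,v_i)$ is allowed, with
$1\le i\le n-3$, and that $\Gamma_P$ has been given a good coloring. By (iii), the vertex
$v_i$ meets exactly one edge of some color. The definition of a good coloring is symmetric
in the colors, so we may suppose this color is red. The red edges form disjoint paths, and
$v_i$ is an end of one of them. Let $x$ be its other end. If $x\notin P$, put $f(P)=x$.
Otherwise let $f(P)$ be any vertex outside $P$.

Let $w\notin P$ with $w\ne f(P)$, so that in particular $w\ne x$. There are two cases.
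\begin{itemize}
\item Suppose $w$ is a vertex of $\Gamma_P$. By (iv) it is an end of a red path. This is
not the path containing $v_i$, whose ends are $v_i$ and $x$. Color the new edge $v_iw$
red. This creates no red cycle.
\item Suppose $w$ is not a vertex of $\Gamma_P$. Open its component at $w$ with blue, and
color the new edge $v_iw$ red. This edge is a bridge of $\Gamma_{(P,w)}$, so it creates no
cycle.
\end{itemize}
In both cases $v_i$ now meets two edges of each color, and $w$ meets two edges of one
color and one of the other. Every other new vertex meets one edge of each color, and
nothing changes at the remaining vertices. So the coloring of $\Gamma_{(P,w)}$ is good.

\emph{Closing the cycle.} Let $P=(v_0,\ldots,v_{n-2})$ be allowed, let $w$ be the missing
vertex, and let $C\in\B(f)$ be the resulting cycle. Every component of $G$ has at least
two vertices, and hence meets $P$. Therefore
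\[
G+C=\Gamma_P+v_0w+v_{n-2}w .
\]
The good coloring of $\Gamma_P$ satisfies the hypotheses of Lemma \ref{lem:Close}, with
$x=v_0$ and $y=v_{n-2}$. So $G+C$ is a sum of two Hamiltonian cycles, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Formula}]
For generic $s$, formula \eqref{eq:Pairing} is the value of a nondegenerate symmetric
bilinear form on the space of functions on the $(n-3)!$ solutions. Both $\B_1$ and $\B_2$
give bases of this space, so $A$ is invertible. On the solutions, write
$\PT(G_2)=\sum_{C_1\in\B_1}\alpha_{C_1}\PT(C_1)$. Pairing with the members of $\B_2$ gives
$A\alpha=(\langle C_2,G_2\rangle)_{C_2\in\B_2}$, and pairing with $G_1$ then gives the
formula. Finally, if $G_i+C_i=R+B$ with $R$ and $B$ Hamiltonian, then
$\langle G_i,C_i\rangle=\pm\langle R,B\rangle$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Count}]
By Theorem \ref{thm:main}, each of the $\binom n2-\delta$ pairs that is not a double edge
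of $G$ is an edge of at least $(n-3)!$ compatible cycles. Each such cycle has $n$ edges,
which gives the first bound. The second follows from $\delta\le n/2$.
\end{proof}

\end{document}
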